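\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Dyes}{\mathcal{D}_{\mathtt{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathtt{no}}}

\title{Exact Exponents for Sample-Based Testing of $k$-Monotone Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample-based tester sees a function only at independent uniformly random points. Black (RANDOM 2024) showed that, for $\eps$ below a small constant, such a tester needs $\exp(\Omega(\min\{\frac{rk}{\eps}\sqrt d,d\}))$ samples to test $k$-monotonicity of $f\colon\{0,1\}^d\to[r]$. For every fixed $k$, we find the exact exponent in the range where this bound is exponential in $d$, apart from two boundary scales. The sample complexity is $2^{(k/(k+1)+o(1))d}$ when $\eps\sqrt d\ll\min\{r,\log d\}$ and $\eps\ge2^{-o(d)}$, and it is $2^{(1/2+o(1))d}$ when $\log d\ll\eps\sqrt d\ll r$. With one-sided error the exponent is $k/(k+1)$ throughout.

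We also extend Black's lower bound to every hypergrid $[n]^d$ and to every $\eps$ bounded away from $1-1/r$. The bound reaches $n^{\Omega(d)}$ as $r$ or $k$ grows, which answers a question of Black. On the continuous cube $[0,1)^d$, with $d\ge2$, $k$ and $r$ fixed, we show that the sample complexity is $\Theta(\eps^{-(kd+1)/(k+1)})$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a real-valued function on a partial order. A chain $x_0\prec\cdots\prec x_j$ is \emph{alternating} if $(-1)^i(f(x_i)-f(x_{i-1}))>0$ for $1\le i\le j$, so that the values fall, rise, fall, and so on. An alternating chain with $k+1$ points is a \emph{violation}, and $f$ is \emph{$k$-monotone} if it has no violation. For $k=1$ this is ordinary monotonicity.

We ask how many uniformly random labeled examples are needed to tell a $k$-monotone function from one that is $\eps$-far from $k$-monotone. For $f\colon\{0,1\}^d\to[r]$ and $\eps$ below a small constant, Black \cite{Bla24} proved the lower and upper bounds
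\begin{equation}\label{eq:black}
\exp\Big(\Omega\Big(\min\Big\{\frac{rk}{\eps}\sqrt d,\,d\Big\}\Big)\Big)
\quad\text{and}\quad
\exp\Big(O\Big(\min\Big\{\frac{rk}{\eps}\sqrt d\log d,\,d\Big\}\Big)\Big).
\end{equation}
Once $rk/\eps$ exceeds $\sqrt d$, these say that the sample complexity is some power of the domain size. To our knowledge the power was known only for $k=1$ and $\eps=O(d^{-3/2})$, where it is $1/2$ \cite{GGLRS00}.

We determine this power for every fixed $k$, outside two boundary scales. For $k\ge2$ it takes two different values, with a transition at $\eps\approx(\log d)/\sqrt d$ that is not visible in \eqref{eq:black}. We also remove the hypothesis that $\eps$ is small from the lower bound in \eqref{eq:black}, and extend that bound to hypergrids.

\subsection{Results}

We write $[n]=\{0,\dots,n-1\}$ and order grids coordinatewise. A function is \emph{$\eps$-far} if it differs from every $k$-monotone function on at least an $\eps$ fraction of the domain. A \emph{tester} receives independent examples $(x,f(x))$ with $x$ uniform. It must accept $k$-monotone functions and reject $\eps$-far functions, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a $k$-monotone function. Let $\T=\T(n,d,r,k,\eps)$ be the least number of samples used by a tester for functions $[n]^d\to[r]$, where $n,r\ge2$. We write $a\ll b$ for $a=o(b)$.

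\subsubsection{Sample-Based Testing on the Hypercube}

Here $n=2$ and $d\to\infty$, and $r$ and $\eps$ may depend on $d$. Every function is within distance $1-1/r$ of a constant, so larger values of $\eps$ are of no interest. Our main result is the following.

\begin{theorem}[Exact Exponent]\label{thm:main}
Fix $k\ge1$ and $\gamma>0$, and let $2^{-o(d)}\le\eps\le1-1/r-\gamma$.
\begin{enumerate}
\item[(a)] If $r\ll\eps\sqrt d$, then $\T=2^{o(d)}$.
\item[(b)] If $\log d\ll\eps\sqrt d\ll r$, then $\T=2^{(\frac12+o(1))d}$.
\item[(c)] If $\eps\sqrt d\ll\min\{r,\log d\}$, then $\T=2^{(\frac{k}{k+1}+o(1))d}$.
\end{enumerate}
\end{theorem}

Part (a) follows from known learning algorithms and is listed to complete the picture. In the ranges (b) and (c), the bounds \eqref{eq:black} give only $2^{\Theta(d)}$. When $k$ grows, the exponent becomes $1$ already for Boolean functions.

\begin{theorem}[Unbounded $k$]\label{thm:largek}
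If $1\ll k\ll\sqrt d$ and $\eps\sqrt d\ll k$, then $\T=2^{(1+o(1))d}$ for every $r\ge2$.
\end{theorem}

We also sharpen the bound $\exp(\Theta(d))$ of \cite{Bla24} for one-sided error. For $k\ge2$, this shows that two-sided error is essential in part (b).

\begin{theorem}[One-Sided Error]\label{thm:onesided}
Fix $k\ge1$ and $\gamma>0$, and let $2^{-o(d)}\le\eps\le1-1/r-\gamma$. The sample complexity of testing with one-sided error is $2^{(\frac k{k+1}+o(1))d}$.
\end{theorem}

\subsubsection{Sample-Based Testing on Hypergrids and the Continuous Cube}

Black \cite[Section 1.3]{Bla24} asked for a lower bound over $[n]^d$ that approaches $n^{\Omega(d)}$ as $r$ or $k$ grows. The next theorem gives one.

\begin{theorem}[Lower Bound for Hypergrids]\label{thm:grid}
For every $\gamma>0$ there is $c>0$ such that, whenever $1\le k\le cn\sqrt d$ and $0<\eps\le1-1/r-\gamma$,
\[
\T\ge c\,(1+\ell)^{cd},\qquad\text{where }\ell=\min\Big\{n,\frac{rk}{\eps\sqrt d}\Big\}.
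\]
\end{theorem}

For $n=2$ this is the lower bound in \eqref{eq:black}, without the assumption that $\eps$ is small. Some restriction on $k$ is necessary. For Boolean functions and constant $\eps$, no function is $\eps$-far once $k$ is a large multiple of $n\sqrt d$, because the middle $k-1$ levels hold almost all points.

In two settings we determine the sample complexity up to a constant factor.

\begin{theorem}[Tight Bound for Small Distances]\label{thm:small}
For every $k$ there is $c_k>0$ such that, whenever $n^{-d}\le\eps\le c_k/(n\sqrt d)$,
\[
\T=\Theta_k\big(n^{dk/(k+1)}\,\eps^{-1/(k+1)}\big).
\]
\end{theorem}

\begin{theorem}[Tight Bound for the Continuous Cube]\label{thm:cont}
Fix $d\ge2$, $k\ge1$ and $r\ge2$. As $\eps\to0$, testing $k$-monotonicity of measurable $f\colon[0,1)^d\to[r]$ under the uniform measure has sample complexity $\Theta(\eps^{-(kd+1)/(k+1)})$.
\end{theorem}

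\subsection{Proof Overviews}

\subsubsection{The Lower Bound with Exponent $k/(k+1)$}

Among $2^{(k/(k+1)-\Omega(1))d}$ random points, typically no $k+1$ are within distance $o(d)$ of one another. So we look for distributions $\Dyes$ and $\Dno$ built from independent local pieces, which look \emph{exactly} the same on any $k$ points. When $\eps\sqrt d$ is small, one layer of pairwise incomparable pieces is enough, and a parity constraint in each piece does the job.

For larger $\eps$ we must stack about $q=\eps\sqrt d$ layers. Functions from $\Dno$ have descents all over every layer, and $\Dyes$ must show descents at the same rate without having many on any one chain. We first concentrate the descents. Up to $k$-wise statistics, a piece with descents in one of $t$ directions equals a piece that is monotone except with probability $\mu=O(1/\sqrt t)$. We then group the exceptional pieces under the terms of a random DNF. An exceptional term forbids descents above it, except in a few layers of its choice, and inclusion--exclusion over this choice hides it from any $k$ samples.

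For a term at depth $b$ below its layer, the region above it grows by a factor of about $d/b$ per layer. The exceptional terms therefore affect few points if $\mu(d/b)^q$ is small. We need $b=o(d)$, and $\mu$ is inverse polynomial in $d$. This leads to the condition $q=o(\log d)$.

\subsubsection{The Tester with Exponent $1/2$}

A $k$-monotone function splits the cube into $k$ ordered regions, on which it alternately increases and decreases. If we knew the regions, we could test random edges, at a cost of $O(2^{d/2})$ samples per edge. Ordinary approximations to the regions would need error $O(\eps/d)$, and there are too many candidates at that accuracy. We instead leave an $\eps/2$ fraction of the points unassigned, and require only that few points be assigned \emph{wrongly}. When $\eps\sqrt d\gg\log d$, such an approximation has a description of $2^{o(d)}$ bits, so we can try them all.

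\subsection{Discussion and Open Questions}

We do not address the factor $\log d$ between the exponents in \eqref{eq:black} within the range (a). Theorem~\ref{thm:main} also leaves out the boundaries between its three ranges.

\begin{question}
What is the exponent when $\eps\sqrt d=\Theta(r)$, or when $\eps\sqrt d=\Theta(\log d)$ and $r\gg\log d$?
\end{question}

\subsection{Related Work}

\paragraph{Sample-based monotonicity testing:} The closest work is \cite{Bla24}. Its lower bound is still listed as the best known for classical samples in the recent paper \cite{Nai26}. We borrow from it the use of Talagrand's random DNFs \cite{Tal96} in consecutive bands with increasing values. The case $n=r=2$, $k=1$, $\eps=O(d^{-3/2})$ of Theorem~\ref{thm:small} is due to \cite{GGLRS00}. The tester that waits for a violation (Lemma~\ref{lem:wait}) is standard; see \cite{FLNRRS02} for monotonicity and \cite{BC18} for order patterns.

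\paragraph{$k$-Monotone functions:} Learning was studied in \cite{BT96,BCOST15}, and testing with queries in \cite{CGGKW19,GKW19}. For Boolean functions, the extension and packing statements in Corollary~\ref{cor:basic} appear in \cite{CGGKW19}. Reductions to coarse grids are used in \cite{CGGKW19,HY22}.

\paragraph{Techniques:} Exact moment matching is a familiar source of sample lower bounds, for example in \cite{RRSS09}. Our linear gadget is inspired by the parity construction of \cite{BBM12}. The one-sided noise operator in Lemma~\ref{lem:net} appears, for example, in \cite{FLMM20}. Approximations with few false positives are the subject of reliable learning \cite{KT14}.

\section{Preliminaries on $k$-Monotonicity}

Composing on either side with an order-preserving map preserves $k$-monotonicity. We use the following characterization.

\begin{lemma}[Phases]\label{lem:phase}
A function $f$ on a finite poset $P$ is $k$-monotone if and only if there is a monotone $H\colon P\to[k]$ such that $(-1)^jf$ is monotone on $H^{-1}(j)$ for every $j$.
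\end{lemma}

\begin{proof}
Suppose $H$ exists. Each step $x\prec y$ of an alternating chain has sign $(-1)^i$ for some $i$ with $H(x)\le i\le H(y)$. These indices increase strictly along the chain, and the first is odd. So there are at most $k-1$ steps.

Conversely, let $H(x)$ be the largest number of steps in an alternating chain whose points are all $\preceq x$. Suppose that $x\prec y$, $H(x)=H(y)=j$ and $(-1)^jf(y)<(-1)^jf(x)$. Take an alternating chain $x_0\prec\cdots\prec x_j\preceq x$. If $(-1)^jf(y)<(-1)^jf(x_j)$, append $y$. Otherwise replace $x_j$ by $x$ and then append $y$. Either way the chain is alternating, which contradicts $H(y)=j$.
\end{proof}

\begin{corollary}\label{cor:basic}
Let $P$ be a finite poset.
\begin{enumerate}
\item[(i)] A $k$-monotone function from a subset of $P$ to $[r]$ has a $k$-monotone extension $P\to[r]$.
\item[(ii)] An $\eps$-far function has at least $\eps|P|/(k+1)$ disjoint violations.
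\item[(iii)] There is a fixed map $\zeta\colon[kr]\to[r]$ such that every $k$-monotone $f\colon P\to[r]$ equals $\zeta\circ G$ for some monotone $G\colon P\to[kr]$.
\end{enumerate}
\end{corollary}

\begin{proof}
A partial monotone function extends by giving each point the largest value at or below it, or the least allowed value if there is none. For (i), extend $H$ in this way, and then extend $(-1)^jf$ within each $H^{-1}(j)$. For (ii), delete a maximal family of disjoint violations and apply (i). For (iii), take $G=rH+f$ where $H$ is even and $G=rH+r-1-f$ where $H$ is odd.
\end{proof}

By (i), the distance of $f\colon P\to[r]$ to $k$-monotonicity is attained by a function with range $[r]$.

\begin{lemma}\label{lem:wait}
If $f$ is $\eps$-far on a poset with $N$ elements, then $O_k(N^{k/(k+1)}\eps^{-1/(k+1)})$ uniform samples contain a violation with probability at least $0.9$.
\end{lemma}

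\begin{proof}
Take $K=\lceil\eps N/(k+1)\rceil$ disjoint violations and let $\theta=K^{-1/(k+1)}$. Draw a Poisson number of samples with mean $\theta N$. Points then appear independently, each with probability $1-e^{-\theta}\ge\theta/2$. So some violation appears with probability at least $1-\exp(-2^{-k-1})$. Repeat $O_k(1)$ times, and bound the total number of samples by Markov's inequality.
\end{proof}

To prove $\T>m$, it suffices to find $\Dyes$ and $\Dno$ with three properties: $f\sim\Dyes$ is always $k$-monotone, $f\sim\Dno$ is $\eps$-far with probability at least $0.9$, and the two laws of $m$ labeled examples are within total variation distance $0.1$.

We write $|x|$ for the sum of the coordinates of $x$. The grid $[n]^d$ has a partition into $O(n^{d-1}/\sqrt d)$ symmetric chains; see \cite{And87}. For $n=2$ there are at most $2^d/\sqrt d$ chains, and for $d\ge4$, $\Omega(2^d/\sqrt d)$ of them meet every level within $\sqrt d$ of $d/2$.

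\section{Lower Bound from Many Bands}\label{sec:many}

This section contains the main construction behind Theorem~\ref{thm:main}(c).

\begin{theorem}\label{thm:many}
For every $k\ge2$ there is $c'_k>0$ such that the following holds on the hypercube. If $q$ is an integer with $k\le q\ll\log d$ and $q<r$, and $\eps\le c'_kq/\sqrt d$, then $\T\ge2^{(k/(k+1)-o(1))d}$.
\end{theorem}

Throughout the section $k$ is fixed, $d$ is large, and
\[
t=\lfloor\sqrt d\rfloor,\qquad d'=d-t,\qquad b=\lceil d^{1-1/(8q)}\rceil=o(d),\qquad \mu=2^{2^k}\sqrt{2^k/t},\qquad j=\lfloor k/2\rfloor .
\]

\subsection{A Linear Gadget}

Fix a nonzero $\omega\in\FF_2^k$. For $A\in\FF_2^{k\times t}$ and $v\in\FF_2^k$, define a function on $\{0,1\}^t$ by
\[
g_{A,v}(y)=\begin{cases}\one[Ay+v=0]&\text{if $|y|$ is even,}\\ \one[Ay+v\ne\omega]&\text{if $|y|$ is odd.}\end{cases}
\]
If $|y|$ is even and $y_p=0$, then raising $y_p$ decreases $g_{A,v}$ exactly when $Ay+v=0$ and the column $A_p$ equals $\omega$.

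Let $\nu_0$ be the law of a matrix with independent columns, uniform in $\FF_2^k\setminus\{\omega\}$. Let $\nu_1$ be obtained from $\nu_0$ by replacing one uniformly chosen column, the \emph{special} column, by $\omega$. Call two signed measures on matrices \emph{equivalent} if, for all $y_1,\dots,y_k$, they induce the same measure on $(Ay_1+v,\dots,Ay_k+v)$, where $v$ is uniform and independent of $A$. We write $\rho^+$ and $\rho^-$ for the positive and negative parts of a signed measure $\rho$.

\begin{lemma}\label{lem:gadget}
There are distributions $\nu_2,\nu_3$ such that $(1-\mu)\nu_0+\mu\nu_2$ and $(1-\mu)\nu_1+\mu\nu_3$ are equivalent.
\end{lemma}

\begin{proof}
For nonzero $h\in\FF_2^k$, let $P_h$ be the operator on measures that adds $h$ to each column independently with probability $1/2$. These operators commute and do not increase the $\ell_1$ norm. Put $\Pi=\prod_{h\ne0}(I-P_h)$.

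For a signed measure $\nu$, the Fourier coefficient of the induced measure at $(\xi_1,\dots,\xi_k)$ is
\[
\sum_A\nu(A)\,\EE_v\,(-1)^{\sum_i\xi_i\cdot(Ay_i+v)} .
\]
It vanishes unless $\sum_i\xi_i=0$. In that case the $\xi_i$ are linearly dependent, so some $h\ne0$ is orthogonal to all of them, and the coefficient is the same for $\nu$ and $P_h\nu$. Hence every measure in the image of $\Pi$ is equivalent to $0$. In particular, $\rho=(I-\Pi)(\nu_1-\nu_0)$ is equivalent to $\nu_1-\nu_0$, and has total mass $0$.

Under $P_h\nu_0$ the columns are independent, with a common law $\pi$ that is at least $2^{-k-1}$ everywhere. The density of $P_h\nu_1$ with respect to $P_h\nu_0$ is $\frac1t\sum_p\theta(A_p)$, where $\theta=\one_{\{\omega,\omega+h\}}/(2\pi)$. Since $\theta\le2^k$ and $\EE_\pi\theta=1$, this density has variance at most $2^k/t$. Thus $\|P_h(\nu_1-\nu_0)\|_1\le\sqrt{2^k/t}$. Expanding $I-\Pi$ into fewer than $2^{2^k}$ nonempty products gives $\|\rho\|_1\le\mu$.

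Now $\nu_0+\rho^+$ and $\nu_1+\rho^-$ are equivalent. Add a common nonnegative measure to $\rho^+$ and $\rho^-$ to bring their mass to $\mu/(1-\mu)$, and multiply both sides by $1-\mu$.
\end{proof}

\subsection{The Distributions $\Dyes$ and $\Dno$}

\paragraph{Cells and bands.} Write $x=(z,y)\in\{0,1\}^{d'}\times\{0,1\}^t$. The \emph{cell} $(z,u)$ consists of the points $(z,y)$ with $\lfloor|y|/2\rfloor=u$. Cells are ordered coordinatewise. For $i\in[q]$, \emph{band} $i$ consists of the cells with
\[
|z|+u=\lfloor d'/2\rfloor+\lfloor t/4\rfloor+i .
\]
These cells have $|z|\ge d/4$. A chain meets at most one cell of each band, and has at most two points in each cell.

\paragraph{Terms.} A pair $(i,w)$ with $w\in\{0,1\}^{d'}$ \emph{covers} the cells $(z,u)$ of band $i$ with $w\preceq z$ and $|z|=|w|+b$. It is a \emph{term} if it covers some cell. It \emph{shadows} the cells of later bands that lie above a cell it covers. Each term is \emph{present} independently with probability $(\ln d)/\binom{|w|+b}{b}$. The \emph{owner} of a cell is the lexicographically first present term covering it, if there is one.

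\paragraph{States.} Let $I_i=\{i+1,\dots,q-1\}$. Each present term $(i,w)$ receives a \emph{state} $(\sigma,S,e)$, where $\sigma\in[0,1]$, $S\subseteq I_i$ and $e\in[q]$. Informally, $S$ lists the later bands in which the term permits descents, and $e$ is the last band in which it permits nonzero values. Formally, consider a cell in band $i'$.
\begin{itemize}
\item The cell is \emph{dead} if some present term shadowing it has $e<i'$. Otherwise it is \emph{live}.
\item If the cell has an owner, and every present term shadowing it has $i'\in S$, then its \emph{strength} is the value $\sigma$ of its owner. Otherwise its strength is $0$.
\end{itemize}

\paragraph{The function.} Given the states, each live cell independently draws $A\sim(1-s)\nu_0+s\nu_2$, where $s$ is its strength, and a uniform shift $v$. If the cell is in band $i'$, we set $f(z,y)=i'+g_{A,v}(y)$ on it. We set $f=0$ on dead cells and below the bands. Above the bands, $f=q$ if $k$ is odd and $f=0$ if $k$ is even. All values lie in $[r]$.

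\paragraph{The laws of the states.} By Lagrange interpolation at $0,1/j,\dots,1$, there are $a_1,\dots,a_j=O_k(\mu)$ such that every polynomial $F$ of degree at most $j$ satisfies
\begin{equation}\label{eq:lagrange}
F(\mu)-F(0)=\sum_{l=1}^ja_l\big(F(l/j)-F(0)\big).
\end{equation}
For $S\subseteq I_i$, let $e(S)=\max(S\cup\{i\})$ if $2(|S|+1)=k$, and $e(S)=q-1$ otherwise. Define the signed measure
\[
\tau_i=\sum_{l=1}^ja_l\sum_{\substack{S\subseteq I_i\\|S|<j}}\ \sum_{R\subseteq S}(-1)^{|S\setminus R|}\big(\delta_{(l/j,R,e(S))}-\delta_{(0,R,e(S))}\big).
\]
It has total mass $0$, and $\|\tau_i\|_1=O_k(q^kd^{-1/4})$. States are drawn independently. For a term of band $i$, the law is proportional to
\[
\delta_{(0,I_i,q-1)}+\tau_i^+\quad\text{in }\Dyes,\qquad\qquad
\delta_{(\mu,I_i,q-1)}+\tau_i^-\quad\text{in }\Dno .
\]
The two normalizing constants are equal. We make one further change in $\Dno$: a live cell of strength $\mu$ draws its matrix from $(1-\mu)\nu_1+\mu\nu_3$.

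The next three lemmas together prove Theorem~\ref{thm:many}.

\begin{lemma}\label{lem:yes}
A function drawn from $\Dyes$ has no violation.
\end{lemma}

\begin{proof}
Suppose $x_0\prec\cdots\prec x_k$ is a violation. If $k$ is odd, there are no dead cells. If $k$ is even, then $f(x_k)>0$, so $x_k$ lies in a live cell of some band. Within the bands, every cell above a dead cell is dead, so no $x_i$ lies in a dead cell or above the bands.

In both cases $f$ cannot decrease when the chain passes from one cell to another, because live cells of band $i$ take values in $\{i,i+1\}$. So each of the $\lceil k/2\rceil$ descents lies inside a cell of positive strength, and these cells are in distinct bands.

The owner of the first such cell has $\sigma>0$, so its state is $(l/j,R,e(S))$ with $R\subseteq S$ and $|S|<j$. It shadows the other cells, so $R$ contains their $\lceil k/2\rceil-1$ bands. For odd $k$ this contradicts $|R|<j$. For even $k$ it forces $S$ to be exactly this set of bands, so $e(S)$ is the band of $x_{k-1}$. But $x_k$ lies in a shadowed cell of a later band, which is then dead. This is a contradiction.
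\end{proof}

\begin{lemma}\label{lem:tv}
The laws of $m$ labeled examples under $\Dyes$ and $\Dno$ are within total variation distance $m^{k+1}2^{-(1-o(1))dk}$.
\end{lemma}

\begin{lemma}\label{lem:no}
With probability $1-o(1)$, a function drawn from $\Dno$ has $\Omega_k(q2^d/\sqrt d)$ disjoint violations.
\end{lemma}

\subsection{Matching the Two Laws: Proof of Lemma~\ref{lem:tv}}

\begin{proof}
The probability that some $k+1$ samples have $z$-parts pairwise within Hamming distance $2(b+q)$ is at most
\[
m^{k+1}\Big(\tbinom{d'}{\le2(b+q)}2^{-d'}\Big)^k=m^{k+1}2^{-(1-o(1))dk}.
\]
Fix sample points for which this does not happen, and fix the present terms. We show that the labels then have the same law under both distributions.

Every cell holds at most $k$ samples. By Lemma~\ref{lem:gadget}, the further change made in $\Dno$ does not affect the labels, so we ignore it. It remains to switch the laws of the states, which we do one term at a time.

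Fix a term $(i,w)$, the states of all other terms, and a vector of labels. Let $F(\sigma,S,e)$ be the probability of these labels when $(i,w)$ has state $(\sigma,S,e)$. We must show that
\begin{equation}\label{eq:goal}
\int F\,d\tau_i=F(\mu,I_i,q-1)-F(0,I_i,q-1).
\end{equation}
Call a sample \emph{relevant} if its cell is covered or shadowed by $(i,w)$. Its $z$-part is then within distance $b+q$ of $w$, so there are at most $k$ relevant samples.

The probability $F$ is a product over cells. The factor of a cell is affine in its strength. If the cell holds only one sample, the factor does not depend on the strength, since $Ay+v$ is uniform. This gives three facts.
\begin{enumerate}
\item $F$ is a polynomial of degree at most $j$ in $\sigma$.
\item $F$ depends on $\sigma$ only if band $i$ holds at least two relevant samples. It depends on whether $i'\in S$ only if band $i'$ holds at least two relevant samples.
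\item If no relevant sample lies beyond band $e$, then $F(\sigma,S,e)=F(\sigma,S,q-1)$.
\end{enumerate}
Put
\[
\Delta(S,e)=\sum_{R\subseteq S}(-1)^{|S\setminus R|}\big(F(\mu,R,e)-F(0,R,e)\big).
\]
By fact 1 and \eqref{eq:lagrange}, $\int F\,d\tau_i=\sum_{|S|<j}\Delta(S,e(S))$. By fact 2, $\Delta(S,\cdot)$ vanishes unless every band in $S\cup\{i\}$ holds at least two relevant samples. This requires $|S|<j$. If moreover $2(|S|+1)=k$, these bands hold all the relevant samples, and fact 3 gives $\Delta(S,e(S))=\Delta(S,q-1)$. Therefore
\[
\int F\,d\tau_i=\sum_{S\subseteq I_i}\Delta(S,q-1),
\]
which equals the right side of \eqref{eq:goal} by M\"obius inversion.
\end{proof}

\subsection{Finding Disjoint Violations: Proof of Lemma~\ref{lem:no}}

\begin{proof}
A cell $(z,u)$ in a band is covered by $\binom{|z|}{b}$ terms, so it has an owner with probability at least $1-1/d$. A term $(i,w)$ shadowing it has $w\preceq z$ and $|z|-|w|=b+h$ for some $h\in[q]$. The expected number of present terms shadowing it is therefore at most
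\[
q\ln d\sum_{h\in[q]}\binom{|z|}{b+h}\Big/\binom{|z|-h}{b}\le q\ln d\sum_{h\in[q]}(d/b)^h\le q^2d^{1/8}\ln d .
\]
Each term has state $(\mu,I_i,q-1)$ except with probability $O_k(q^kd^{-1/4})$. Hence, with probability $1-o(1)$, the cell is live, has strength $\mu$, and draws its matrix from the component $\nu_1$.

Consider the $\Omega(2^{d'}\sqrt{t/d})$ strings $z$ with $0\le\lfloor d'/2\rfloor-|z|\le\sqrt t$. Each has one cell $(z,u)$ in every band, with $2u=t/2+O(\sqrt t)$. From these $q$ cells form $\lfloor q/k\rfloor$ disjoint runs of $k$ consecutive cells. A run is \emph{good} if its cells are live and draw from $\nu_1$, with distinct special columns. Each run is good with probability $1-o(1)$, so by Markov's inequality at least half are good with probability $1-o(1)$. Condition on such an outcome of everything except the shifts $v$.

Take a good run $(z,u),\dots,(z,u+k-1)$ starting in band $i$, with special columns $p_1,\dots,p_k$. Choose further distinct coordinates $p'_1,\dots,p'_{k-1}$. There are $\binom{t-2k+1}{2u}=\Omega_k(2^t/\sqrt t)$ strings $y$ of weight $2u$ that vanish on all these coordinates. From each one, raise $p_1,p'_1,p_2,p'_2,\dots,p_k$ in turn. This gives pairwise disjoint chains, each with two points in every cell of the run.

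For a given chain, with probability $2^{-k^2}$ the shifts make $Ay+v$ vanish at the lower point in all $k$ cells. The values along it are then $i+1,i,i+2,i+1,\dots$, so it contains a violation. The numbers of such chains in the $2^{\Omega(d)}$ good runs are independent, lie in $[0,2^t]$, and have mean $\Omega_k(2^t/\sqrt t)$. By Hoeffding's inequality, their sum is $\Omega_k(q2^d/\sqrt d)$ with probability $1-o(1)$.
\end{proof}

\section{Lower Bounds from Parity}

Let $\alpha=1010\cdots$ have length $j+1$. A \emph{yes-word} is uniform among the binary words of this length whose parity differs from that of $\alpha$. A \emph{no-word} is uniform among those with the same parity as $\alpha$. In both cases any $j$ letters are independent and uniform. A yes-word never equals $\alpha$, and a no-word equals $\alpha$ with probability $2^{-j}$.

\subsection{Small Distances: Proof of Theorem~\ref{thm:small}}

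\begin{proof}
The upper bound is Lemma~\ref{lem:wait}. For the lower bound we define boxes of size $O_k(1)$, called cells, and give each of their points a position in $[k+1]$.
\begin{itemize}
\item If $n>k$, the cell with index $(z,u)\in[n]^{d-1}\times[\lfloor n/(k+1)\rfloor]$ consists of the points $(z,(k+1)u+p)$ with $p\in[k+1]$. The position is $p$.
\item If $n\le k$, we may assume $d\ge k$, since otherwise the range of $\eps$ is empty for small $c_k$. The cell with index $z\in[n]^{d-k}$ is $\{z\}\times[n]^k$, and $(z,y)$ has position $\min\{|y|,k\}$.
\end{itemize}
In each cell the position is monotone, and some chain takes every position. Cells whose indices have the same coordinate sum are pairwise incomparable. By Chebyshev's inequality, some sum is shared by $\Omega_k(n^{d-1}/\sqrt d)$ indices. For small $c_k$ we can therefore select $K=\lceil100\cdot2^k\eps n^d\rceil$ incomparable cells.

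Take $j=k$. Each selected cell draws an independent yes-word in $\Dyes$, or no-word in $\Dno$, and labels each point by the letter at its position. Any other point gets the value $k\bmod2$ if it lies above a point of a selected cell, and $0$ otherwise.

A violation starts with the value $1$, so its first point lies in or above a selected cell. It ends with the value $1-(k\bmod2)$, so its last point lies in a selected cell. By incomparability, the whole violation lies in one cell, whose word must be $\alpha$. Thus $f\sim\Dyes$ is $k$-monotone. Under $\Dno$, Chebyshev's inequality shows that with probability at least $0.9$, at least $\eps n^d$ cells have the word $\alpha$. Each of these contains a violation, so $f$ is $\eps$-far.

The labels have the same law unless some selected cell holds $k+1$ samples. This has probability $O_k(K(m/n^d)^{k+1})$, so $\T=\Omega_k(n^dK^{-1/(k+1)})$.
\end{proof}

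\subsection{Unbounded $k$: Proof of Theorem~\ref{thm:largek}}

\begin{proof}
With $O(d2^d)$ samples one sees the whole function. So it suffices to prove $\T\ge2^{(j/(j+1)-o(1))d}$ for each fixed even $j\ge2$. Fix $h\ge2$ with $(1-2^{-j})^h\le1/(20(j+2))$. Let $q=\lfloor k/j\rfloor$, $t=(4qh(j+1))^2=o(d)$ and $d'=d-t$.

A point $(z,y)\in\{0,1\}^{d'}\times\{0,1\}^t$ lies in the cell $(z,u)$, where $u=\lfloor|y|/(j+1)\rfloor$, and has position $|y|\bmod(j+1)$. Put $X=|z|-\lfloor d'/2\rfloor$ and $Y=u-\lfloor t/(2j+2)\rfloor$. The cell is \emph{active} if $X+Y=(2i+1)h-1$ for some $i\in[q]$. Label the active cells by independent yes-words or no-words as before, and set $f=0$ elsewhere. The total variation distance for $m$ examples is at most $m^{j+1}2^{-d'j}$.

Every word other than $\alpha$ has at most $j/2$ blocks of ones, and a chain meets at most $q$ active cells. So under $\Dyes$ every chain has at most $k/2$ blocks of ones, and $f$ is $k$-monotone.

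For $\Dno$, take symmetric chain partitions of both factors. They give $\Omega(2^d/\sqrt{dt})$ disjoint products of two chains that contain all positions for all $0\le X<2qh$ and $|Y|\le qh$. In each product, and for each $s\in[q]$, form the \emph{strip} consisting of the squares
\[
\{\lfloor X/h\rfloor=i+s,\ \lfloor Y/h\rfloor=i-s\},\qquad i\in[q].
\]
This gives $\Omega_j(2^d/\sqrt d)$ disjoint strips. A square meets $h$ active cells, and it \emph{fails} if none has the word $\alpha$. By two applications of Markov's inequality, with probability at least $0.9$, at least half of the strips have at most $q/(j+2)$ failing squares.

In such a strip, pass through a copy of $\alpha$ in each square that does not fail, and then through the top point of that square, which has value $0$. This chain has at least $q(1-\frac1{j+2})(\frac j2+1)=q(j+1)/2$ blocks of ones. A Boolean $k$-monotone function has at most $(k+1)/2\le(q+1)j/2$ blocks on it, and changing one value removes at most one block. So at least $(q-j)/2$ values in the strip must change. Hence $f$ is $\Omega_j(k/\sqrt d)$-far.
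\end{proof}

\section{Upper Bound for Two-Sided Testers}

\begin{theorem}\label{thm:tester}
For all $d,k\ge1$ and $0<\eps<1$, there is a $k$-monotonicity tester for $f\colon\{0,1\}^d\to\RR$ that uses
\[
2^{d/2}\binom d{\le D}\,\mathrm{poly}(d,k,1/\eps)\ \text{ samples},\qquad D=O\Big(\frac{k\sqrt d}{\eps}\log\frac{2kd}{\eps}\Big).
\]
\end{theorem}

\subsection{Approximating Monotone Functions from One Side}

\begin{lemma}\label{lem:net}
Let $0<\eta\le\beta<1$. There is a family $\cG$ of monotone Boolean functions on $\{0,1\}^d$, with
\[
\log|\cG|=O\Big(\binom d{\le D}\log\frac2\eta\Big),\qquad D=O\Big(\frac{\sqrt d}\beta\log\frac2\eta\Big),
\]
such that for every monotone Boolean $h$ there are $g^-,g^+\in\cG$ satisfying
\[
\Pr[g^\pm\ne h]\le\beta,\qquad\Pr[g^->h]\le\eta,\qquad\Pr[g^+<h]\le\eta .
\]
\end{lemma}

\begin{proof}
Let $\delta=\beta/(4\sqrt d)$, $p=(1-\delta)/2$ and $\theta=\eta/4$. Obtain $x'$ from $x$ by setting each coordinate to $0$ independently with probability $\delta$, and put $u_h(x)=\EE[h(x')\mid x]$. Then $u_h$ is monotone and $0\le u_h\le h$. For uniform $x$, the point $x'$ is $p$-biased, so Pinsker's inequality gives
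\[
\|h-u_h\|_1=\EE h(x)-\EE h(x')\le\delta\sqrt d=\beta/4 .
\]
We have $\EE[(x'_i-p)/\sqrt{p(1-p)}\mid x]=\rho(2x_i-1)$, where $\rho=\sqrt{p/(1-p)}\le e^{-\delta}$. So the uniform Fourier coefficient of $u_h$ at $S$ is $\rho^{|S|}$ times the $p$-biased coefficient of $h$. For $D=\lceil\ln(4/\theta)/\delta\rceil$, the part of $u_h$ above degree $D$ therefore has $L_2$ norm at most $\theta/4$.

Take a maximal $\theta$-separated set $U$ of functions $u_h$ in $L_2$. Their truncations to degree $D$ are $\theta/2$-separated in a unit ball of dimension $\binom d{\le D}$. Hence $\log|U|\le\binom d{\le D}\log(1+4/\theta)$. Let $\cG$ consist of the functions $g=\one[u\ge1/2]$ for $u\in U$, together with their duals $1-g(\vec1-x)$.

Given $h$, choose $u\in U$ with $\|u-u_h\|_2\le\theta$, and let $g^-=\one[u\ge1/2]$. Since $u_h=0$ wherever $h=0$, we get $\Pr[g^->h]\le4\theta^2\le\eta$. Also $\Pr[g^-\ne h]\le2\|h-u\|_1\le\beta/2+2\theta\le\beta$. Applying the same argument to the dual of $h$ gives $g^+$.
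\end{proof}

\subsection{The Tester: Proof of Theorem~\ref{thm:tester}}

We use the following result.

\begin{theorem}[Chakrabarty--Seshadhri \cite{CS13}]\label{thm:cs}
If $g\colon\{0,1\}^d\to\RR$ decreases along $m$ edges, then $g$ can be made monotone by changing at most $2m$ values.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tester}]
Apply Lemma~\ref{lem:net} with $\beta=\eps/(4k)$ and $\eta=\eps/(32kd)$. A tuple $(g_i^-,g_i^+)_{1\le i<k}$ of members of $\cG$ defines the sets
\[
P_j=\{x: g_i^-(x)=g_i^+(x)=\one[i\le j]\text{ for all }i\},\qquad j\in[k].
\]
Call the tuple a \emph{template} if these sets cover at least a $1-\eps/2$ fraction of the cube. An edge is \emph{bad} for a template if both endpoints lie in the same $P_j$ and $(-1)^jf$ decreases along it.

Suppose $f$ is $k$-monotone. Take $H$ from Lemma~\ref{lem:phase}, and let $g_i^\pm$ approximate $h_i=\one[H\ge i]$. The uncovered fraction is at most $2k\beta=\eps/2$, so this is a template. If $x\in P_j$ and $H(x)\ne j$, then $g_j^-(x)>h_j(x)$ or $g_{j+1}^+(x)<h_{j+1}(x)$. Such points have density at most $2k\eta$, and every bad edge contains one. So at most a $4k\eta=\eps/(8d)$ fraction of the edges are bad.

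Suppose instead that $f$ is $\eps$-far, and take any template. Extend $(-1)^jf$ from $P_j$ to the cube, using a very large constant at the other points that lie above some point of $P_j$, and a very small constant elsewhere. Every point between two points of $P_j$ is in $P_j$, so the extension decreases only along the bad edges inside $P_j$. By Theorem~\ref{thm:cs}, if there are $m$ bad edges in total, we can delete at most $2m$ points to make $(-1)^jf$ monotone on the rest of $P_j$, for every $j$. The index $j=\sum_ig_i^-$ is monotone, so $f$ is $k$-monotone on the remaining covered points, by Lemma~\ref{lem:phase}. Corollary~\ref{cor:basic}(i) gives $\eps2^d\le\eps2^d/2+2m$. So at least an $\eps/(2d)$ fraction of the edges are bad.

The tester collects $O(\frac{dk}\eps\log(2|\cG|))$ independent uniform edges with their labels. It accepts if, for some template, at most an $\eps/(4d)$ fraction of them are bad. By a Chernoff bound and a union bound over templates, it errs with probability at most $0.1$.

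To collect one edge, choose a uniform coordinate, draw $\lceil2^{d/2+1}\rceil$ fresh samples, and take the first pair that differs in exactly that coordinate. The events for different pairs are pairwise independent, and their probabilities sum to at least $1$. By the second moment method, such a pair exists with probability at least $1/2$. By symmetry the resulting edge is uniform. So an edge costs $O(2^{d/2})$ samples in expectation, and Markov's inequality bounds the total.
\end{proof}

\section{Lower Bound for Hypergrids}\label{sec:grid}

We may assume $\gamma\le1/2$. Constants in this section may depend on $\gamma$. Let $M=\min\{r,\lceil4/\gamma\rceil\}$ and $\eps_0=1-1/M-3\gamma/4\ge1/8$. From now on $M$ stays fixed, and we use only that $r\ge M$ and $\eps\le\eps_0$. Call $B\subseteq[n]^d$ \emph{large} if its density is at least $\min\{4\eps,1-\gamma/4\}$. For such a set,
\begin{equation}\label{eq:large}
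(1-1/M-\gamma/2)\,|B|\ge\eps n^d .
\end{equation}

\subsection{Independent Labels and Bands}

\begin{lemma}\label{lem:random}
There is an integer $K=K(\gamma)$ with the following property. Let $B$ be large. Let the values of $f$ on $B$ be independent, each taking any given value with probability at most $1/M+\gamma/4$. Suppose $B$ is partitioned into $W$ chains, on each of which $f$ is confined to a fixed interval of $R$ integers. If $|B|\ge KkRW$, then $f$ is $\eps$-far with probability at least $0.9$.
\end{lemma}

\begin{proof}
Let $g$ be $k$-monotone. On each chain, round $g$ monotonically into that chain's interval. This keeps all agreements with $f$, and keeps $g$ $k$-monotone on the chain. By Corollary~\ref{cor:basic}(iii), the result on each chain is encoded by a nondecreasing sequence in $[kR]$. Concatenating with offsets gives one nondecreasing sequence of length $|B|$ in $[kRW]$. For large $K$, the number of these is at most $\binom{|B|+kRW}{kRW}\le e^{\gamma^2|B|/16}$.

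By Hoeffding's inequality, a fixed labeling agrees with $f$ on more than $(1/M+\gamma/2)|B|$ points with probability at most $e^{-\gamma^2|B|/8}$. A union bound and \eqref{eq:large} finish the proof.
\end{proof}

We arrange bands as in \cite{Bla24}, with $M$ values per band. Let $\kappa\colon[n]^d\to\mathbb Z$ be monotone, with standard deviation at most $s$, where $s\ge1$. Call a level of $\kappa$ \emph{central} if it is within $2s/\sqrt\gamma$ of the mean. There are $O(s)$ central levels, and they have mass at least $1-\gamma/4$. Put $\sigma=\lfloor(r-1)/(M-1)\rfloor$ and $Q=\sigma\lceil k/2\rceil=\Omega(rk)$. By averaging, there is a constant $K'\ge1$ such that, if an integer $\Delta\ge1$ satisfies
\begin{equation}\label{eq:bands}
rk\Delta\ge K'\eps s,
\end{equation}
then some interval of at most $Q\Delta$ central levels forms a large set $B$.

Cut $B$ into at most $Q$ consecutive \emph{bands} of at most $\Delta$ levels each, numbered from $0$. Give band $i$ the \emph{palette} $(i\bmod\sigma)(M-1)+[M]$. Set $f=0$ below $B$ and $f=r-1$ above $B$. If $f$ is monotone on each band and takes values in its palette, then $f$ is $k$-monotone. To see this, apply Lemma~\ref{lem:phase} with $H=2\lfloor i/\sigma\rfloor$ on band $i$, extended by its least value below $B$ and its greatest value above $B$.

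\begin{proposition}\label{prop:half}
If $n=2$, $k$ is fixed and $\eps\sqrt d\ll r$, then $\T=\Omega_{k,\gamma}(2^{d/2})$.
\end{proposition}

\begin{proof}
Let $t=(KkM)^2$, and split the cube into cells $\{z\}\times\{0,1\}^t$. Take $\kappa=|z|$, $s=\sqrt d$ and $\Delta=1$, so that \eqref{eq:bands} holds for large $d$. The cells of a band are pairwise incomparable. In $\Dyes$, each cell of $B$ gets one independent uniform value from its palette. In $\Dno$, each point does. A cell splits into at most $2^t/\sqrt t$ chains, so Lemma~\ref{lem:random} applies with $R=M$. The labels have the same law unless two samples share a cell, which has probability at most $m^22^{t-d}$.
\end{proof}

\subsection{All Grids and All Distances: Proof of Theorem~\ref{thm:grid}}

\begin{proof}
Let $\Lambda=rk/(\eps\sqrt d)$. A large set has at least $\eps n^d$ points and splits into $O(n^{d-1}/\sqrt d)$ chains. So there is a constant $c_1\le1$ such that, if $\Lambda\le c_1n$, the size condition of Lemma~\ref{lem:random} holds for every large set with $R=r$.

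We may assume $\Lambda\le c_1n$. Otherwise decrease $r$ towards $M$, one unit at a time, and then increase $\eps$ towards $\eps_0$, stopping as soon as $\Lambda\le c_1n$. Neither change increases $\T$. The process does stop, since $Mk/(\eps_0\sqrt d)\le8Mcn\le c_1n$ for small $c$. In all cases the resulting $\Lambda$ is at least $c_1\ell/2$, so $1+\Lambda\ge(1+\ell)^{c_1/2}$. It thus suffices to prove $\T\ge c(1+\Lambda)^{cd}$ for some $c>0$.

\paragraph{Case 1: $\Lambda\ge4K'$.} Let $L=\lfloor\Lambda/K'\rfloor$, so that $4\le L\le n$. Put $z_i=\lfloor Lx_i/n\rfloor$, and let the cells be the fibers of $x\mapsto z$. Then \eqref{eq:bands} holds with $\kappa=|z|$, $s=L\sqrt d$ and $\Delta=1$. Define $\Dyes$ and $\Dno$ as in Proposition~\ref{prop:half}. Each cell has mass at most $(2/L)^d$, so $\T=\Omega((L/2)^{d/2})$. This suffices, since $L/2\ge(1+\Lambda)^{\Omega(1)}$.

\paragraph{Case 2: $\Lambda<4K'$.} By Lemma~\ref{lem:random}, an $\eps$-far function exists, so $\T\ge1$. We may therefore assume that $\Lambda d$, and hence $d$, exceeds a large constant. Let $Z(x)=\{i:x_i\ge\lfloor n/2\rfloor\}$. Each index lies in $Z(x)$ with probability between $1/2$ and $2/3$. Then \eqref{eq:bands} holds with $\kappa=|Z(x)|$, $s=\sqrt d$ and $\Delta=\lceil K'/\Lambda\rceil$. All central levels are at least $d/4$. Put $w=\lfloor\gamma d/(64\Delta)\rfloor=\Omega(\Lambda d)$.

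Draw independent uniform variables $U_J\in[0,1)$, one for each set $J$ of $w$ coordinates. For $x$ in a band whose lowest level is $a$, let
\[
V(x)=\Big(\max_{J\subseteq Z(x)}U_J\Big)^{\binom aw},
\]
and let $f(x)$ be element number $\lfloor MV(x)\rfloor$ of the palette. This is monotone on each band, and defines $\Dyes$. In $\Dno$, each point uses its own independent copy of the family $(U_J)$.

We have $\Pr[V(x)\le v]=v^\theta$, where
\[
1\le\theta=\binom{|Z(x)|}w\Big/\binom aw\le\Big(1+\frac w{a-w}\Big)^\Delta\le e^{\gamma/8}\le1+\gamma/4 .
\]
So $V(x)$ has density at most $1+\gamma/4$, and Lemma~\ref{lem:random} applies to $\Dno$.

Given $m$ samples, recompute the label of each sample in $B$ using only those $J$ that are not contained in $Z(x')$ for any other sample $x'$. An empty maximum is $0$. Given the sample points, the new labels are independent, and have the same law under $\Dyes$ and $\Dno$. A label changes only if its maximizing $J$ lies in $Z(x')$ for another sample $x'$. This $J$ is independent of $x'$, so the change has probability at most $m(2/3)^w$. The total variation distance is thus at most $2m^2(2/3)^w$, and $\T\ge\exp(\Omega(\Lambda d))$.
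\end{proof}

\section{Putting it Together: Proof of Theorem~\ref{thm:main}}

\begin{proof}
For (a) we follow the upper bound of \cite{Bla24}. Each threshold function $\one[f\ge i]$ of a $k$-monotone $f$ is $k$-monotone, so it has Fourier weight at most $\beta$ above degree $k\sqrt d/\beta$ \cite{BCOST15}. Take $\beta$ to be a small multiple of $\eps/r$. The low-degree algorithm \cite{LMN93} then learns all the thresholds, and hence learns $f$ to error $\eps/4$, from $\mathrm{poly}(\binom d{\le D},r/\eps)$ samples. Here $D=O(rk\sqrt d/\eps)=o(d)$, so this is $2^{o(d)}$. The tester finds the $k$-monotone function nearest to the hypothesis and compares it with $f$ on $O(1/\eps^2)$ fresh samples.

For (b), the lower bound is Proposition~\ref{prop:half}. The upper bound is Theorem~\ref{thm:tester}, in which $D=o(d)$ because $\eps\sqrt d\gg\log d$.

For (c), the upper bound is Lemma~\ref{lem:wait}. For $k=1$, the lower bound is Proposition~\ref{prop:half}. Let $k\ge2$. If $\eps\sqrt d\le c_k/2$, apply Theorem~\ref{thm:small}. Otherwise let $q=\max\{k,\lceil\eps\sqrt d/c'_k\rceil\}$. Then $q=O_k(\eps\sqrt d)\ll\min\{r,\log d\}$, and Theorem~\ref{thm:many} applies.
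\end{proof}

\section{Sample-Based Testing on the Continuous Cube}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
For the lower bound, lift $g\colon[n]^d\to[r]$ to the function $x\mapsto g(\lfloor nx\rfloor)$. Examples of the lift can be simulated from examples of $g$, and lifting preserves $k$-monotonicity. It also preserves being $\eps$-far, as one sees by averaging over the subgrids $\{(z+u)/n:z\in[n]^d\}$ with $u\in[0,1)^d$. Now apply Theorem~\ref{thm:small} with $n=\lfloor c_k/(\eps\sqrt d)\rfloor$. Since $d\ge2$, we have $n^{-d}\le\eps$ for small $\eps$.

For the upper bound, the tester rejects when it sees a violation. Let $f$ be $\eps$-far, and let $L=\lceil100dk^2r/\eps\rceil$. For $z\in[L]^d$, choose an independent uniform point $X_z$ in the box $(z+[0,1)^d)/L$, and put $g(z)=f(X_z)$.

A monotone Boolean function on $[L]^d$ is determined by one lattice path in each of $L^{d-2}$ planes. By Corollary~\ref{cor:basic}(iii), there are therefore at most $4^{krL^{d-1}}$ $k$-monotone functions $h\colon[L]^d\to[r]$. The lift of each is at distance at least $\eps$ from $f$. By a Chernoff bound, $h$ is within distance $\eps/2$ of $g$ with probability at most $e^{-\eps L^d/8}$. Hence $g$ is $\eps/2$-far with probability at least $0.99$.

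Consider the \emph{strict order} on $[L]^d$, in which $z$ is below $z'$ if $z_i<z'_i$ for every $i$. Let $h\colon[L]^d\to[r]$ be $k$-monotone in this order. Call $z$ \emph{stable} if $h$ is defined and constant on $z,z+\vec1,\dots,z+k\vec1$. The grid splits into at most $dL^{d-1}$ diagonals, and $h$ changes value fewer than $kr$ times on each. So at most $k^2rdL^{d-1}\le\eps L^d/4$ points are unstable. A violation $z_0\prec\cdots\prec z_k$ among stable points would give the violation $(z_i+i\vec1)_i$ in the strict order. By Corollary~\ref{cor:basic}(i), $h$ is thus within distance $\eps/4$ of a function that is $k$-monotone in the usual order.

It follows that, with probability at least $0.99$, $g$ is $\eps/4$-far in the strict order. Couple the samples so that the first one to land in box $z$ is $X_z$. The box indices of the samples are uniform and independent of $g$. By Lemma~\ref{lem:wait}, $O(L^{dk/(k+1)}\eps^{-1/(k+1)})$ samples hit the boxes of a strict violation of $g$ with probability at least $0.9$. The corresponding points $X_z$ form a violation of $f$.
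\end{proof}

\section{The Exponent with One-Sided Error}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
The upper bound is Lemma~\ref{lem:wait}. For the lower bound, use the notation of Section~\ref{sec:grid} with $\kappa=|x|$ and $s=\sqrt d$, and let $B$ be the union of the central levels. Set $f=0$ below $B$. Above $B$, set $f=r-1$ if $k$ is odd and $f=0$ if $k$ is even. By Lemma~\ref{lem:random} with $R=M$, some labeling of $B$ makes $f$ $\eps$-far when $d$ is large.

A violation of $f$ cannot start below $B$ or end above $B$. So its points lie within Hamming distance $O(\sqrt d)$ of one another, and $m$ samples contain a violation with probability at most $m^{k+1}(d^{O(\sqrt d)}2^{-d})^k$. By Corollary~\ref{cor:basic}(i), a one-sided tester cannot reject without seeing a violation. Hence $m\ge2^{dk/(k+1)-O(\sqrt d\log d)}$.
\end{proof}

\end{document}
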